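\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lc}{{\lambda_c}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Bifurcation and its absence at the failure of the complementing condition in nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a branch of equilibria of a hyperelastic body of arbitrary smooth shape, in any dimension $d\ge2$, near a load $\lc$ at which the complementing condition breaks down on the free surface. In explicitly solvable geometries such a load is known to be a limit of possible bifurcation points. We show that this is not a general principle. When the breakdown is nondegenerate, the outcome is governed by the sign of a local invariant. If it is negative, there are possible bifurcation points $\lambda_j$ with $\lc-\lambda_j\sim\gamma^2j^{-2}$, where $\gamma$ is explicit. If it is positive and the linearization at $\lc$ is injective, the branch is locally unique among classical solutions on both sides of $\lc$, although its Morse index becomes infinite. Both cases occur for homogeneous neo-Hookean bodies in $\RR^3$. The proofs combine a Schur complement reduction of the Dirichlet-to-Neumann map with a comparison to a harmonic oscillator and a positive commutator estimate.
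\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations and state of the art}

Biot \cite{Biot} found that, at a certain critical compression, the linearized equations for a rubber half-space have surface modes of all wavelengths. In the language of elliptic systems, the traction boundary condition then violates the complementing condition of Agmon, Douglis and Nirenberg \cite{ADN}. The relation of this condition to the positivity of the second variation is described in \cite{MS,SS87}. It is also a standing hypothesis of bifurcation theory in elasticity, since without it the linearized problem is not Fredholm. In particular, its loss is one of the ways in which the global branches of Healey and Simpson \cite{HS} may terminate.

Negr\'on-Marrero and Montes-Pizarro \cite{NM11,NM12} investigated what this loss implies for bifurcation. For axisymmetric deformations of homogeneous isotropic cylinders they proved that the condition fails at a given load if and only if possible bifurcation points, that is, loads at which the linearization has a kernel, accumulate there. A similar accumulation is found for rectangles \cite{RCVMT,SS08}, and it was observed numerically for a bent strip in \cite{HM}. These works rest on separation of variables or on computation, and they leave the general question open:
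\begin{quote}
\emph{Does the failure of the complementing condition along a branch of equilibria force bifurcation points, or at least possible ones, to accumulate at the critical load?}
\end{quote}
We are not aware of an earlier result for bodies of general shape, or of a counterexample. A positive answer is plausible, because the Morse index becomes infinite beyond the critical load, and for Fredholm variational problems a change of the Morse index produces bifurcation \cite{FPR}.

We show that the answer is negative, already for a homogeneous, isotropic, polyconvex material without body forces. We also identify the invariant which separates the two possible behaviours at a nondegenerate failure, and we compute the rate of accumulation.

The invariant is the quantity appearing in Melin's inequality, see \cite{Melin} and \cite[Section~22.3]{Hor}, evaluated for a scalar Schur complement of the Dirichlet-to-Neumann map. The technique of reading off spectral information from the lower order part of the Schur complement of a boundary operator, at a parameter where its principal symbol degenerates, was used for Dirac operators in \cite{BHOP}. The result closest to our counting formula is due to Rozenblum \cite{Roz}, who obtained eigenvalue asymptotics at a tip of the essential spectrum of a zero order operator when the extremum of the symbol is attained on a whole fibre of the cosphere bundle. On a curve this gives the same exponent as below. On a surface we have extrema at isolated points of the cosphere bundle, and both the exponent and the form of the coefficient are different. The uniqueness proof uses a positive commutator in the spirit of Mourre \cite{Mourre} together with the classical identity for inner variations.

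\subsection{Main results}

Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded smooth domain whose boundary is the disjoint union of closed sets $\Sigma\neq\emptyset$ and $\Sigma_0$, and let $\nu$ be the outer unit normal. We consider energies
\[
\int_\Omega W(\lambda,x,y,\nabla y)\dd x
\]
with a smooth real density $W(\lambda,x,y,F)$ and a load parameter $\lambda$. Dead and pressure loads can be included in $W$ as null Lagrangians. An \emph{equilibrium} is a map $y\in C^2(\overline\Omega;\RR^d)$ which takes prescribed, $\lambda$-dependent values on $\Sigma_0$ and satisfies
\[
\Div W_F=W_y\ \text{ in }\Omega,\qquad W_F\,\nu=0\ \text{ on }\Sigma .
\]
We fix a branch of equilibria $y_\lambda$, smooth in $(\lambda,x)$ up to the boundary. We assume that the tensor $\mathbb A_\lambda(x)=W_{FF}(\lambda,x,y_\lambda,\nabla y_\lambda)$ is strongly elliptic on $\overline\Omega$, i.e.\ positive on real matrices of rank one.

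Let $Q_\lambda$ be the second variation at $y_\lambda$, viewed as a Hermitian form on
\[
V=\{u\in H^1(\Omega;\CC^d):u|_{\Sigma_0}=0\},
\]
and let $N(\lambda)$ be its Morse index. We call $\lambda$ \emph{singular} if $\ker Q_\lambda\ne\{0\}$; these are the possible bifurcation points. We call $\lambda_*$ a \emph{bifurcation point} if there are loads $\lambda_j\to\lambda_*$ and corresponding equilibria $y_j\neq y_{\lambda_j}$ with $y_j\to y_{\lambda_*}$ in $C^2(\overline\Omega)$.

For $(x,\xi)\in T^*\Sigma\setminus0$ the \emph{surface impedance} is the Hermitian matrix $Z_\lambda(x,\xi)$ given by
\begin{equation}\label{imp}
\langle Z_\lambda(x,\xi)e,e\rangle=\min_{\varphi\in H^1(\RR_+;\CC^d),\ \varphi(0)=e}\ \int_0^\infty\mathbb A_\lambda(x)\big[\rmi\varphi\otimes\xi-\varphi'\otimes\nu\big]\dd z .
\end{equation}
The complementing condition holds if and only if $Z_\lambda$ is everywhere invertible. We denote the lowest eigenvalue of $Z_\lambda$ by $\zeta_\lambda$. It is homogeneous of degree one in $\xi$, and it is even because $Z_\lambda(x,-\xi)=\overline{Z_\lambda(x,\xi)}$.

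\begin{definition}\label{def-thr}
A load $\lc$ is a \emph{threshold} if $\min_{S^*\Sigma}\zeta_\lc=0$, the matrix $\partial_\lambda Z_\lambda|_{\lambda=\lc}$ is negative definite on $\ker Z_\lc$ at every point, and the restriction of $Q_\lc$ to $H^1_0(\Omega;\CC^d)$ has trivial kernel. A threshold is
\begin{itemize}
\item[\textup{(i)}] \emph{nondegenerate} if $\zeta_\lc|_{S^*\Sigma}$ vanishes at just one pair of points $\pm\rho$, and there it is a simple eigenvalue with positive definite Hessian;
\item[\textup{(ii)}] \emph{isolated} if the complementing condition holds for all $\lambda\ne\lc$ near $\lc$.
\end{itemize}
\end{definition}

By compactness, $Z_\lambda>0$ for $\lambda$ slightly below a threshold. Case (ii) is typical of radially symmetric problems. In case (i) the instability starts at one point and in one direction. For $\lambda$ slightly above $\lc$ the function $\zeta_\lambda$ then changes sign, so the complementing condition fails and $N(\lambda)=\infty$.

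To a nondegenerate threshold we attach the following numbers. By Lemma~\ref{lem-coord} there are coordinates $x=(x_1,x')$ on $\Sigma$ in which $\rho=(0,e_1)$ and
\begin{equation}\label{normal}
\zeta_\lc\big(x,(1,\theta)\big)=\beta x_1^2+q(x',\theta)+O(|x|^3+|\theta|^3),\qquad x',\theta\in\RR^{d-2},
\end{equation}
with $\beta>0$ and a positive definite quadratic form $q$. We fix any such coordinates. Let $\omega_0\le\omega_1\le\dots$ be the eigenvalues of the harmonic oscillator $q^w(t,D_t)$ in $L^2(\RR^{d-2})$. For $d=3$ they are $(2k+1)\sqrt{\det q}$, and for $d=2$ there is only $\omega_0=0$. Let $\Lambda_\lambda$ be the Dirichlet-to-Neumann map of $Q_\lambda$ on $\Sigma$. Let $E$ be a column of zero order pseudodifferential operators whose principal symbol near $\rho$ is a unit eigenvector of $Z_\lc$ for $\zeta_\lc$, and let $s$ be the subprincipal symbol of $E^*\Lambda_\lc E$ at $\rho$. We put
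\[
\alpha=-\partial_\lambda\zeta_\lambda(\rho)\big|_{\lambda=\lc},\qquad \fm=s+\omega_0,\qquad \gamma=\frac1{\sqrt{\alpha\beta}}\sum_k(s+\omega_k)_- .
\]
These numbers depend only on finitely many derivatives of the data at the base point of $\rho$. Note that $\gamma>0$ exactly when $\fm<0$.

\begin{thm}[Accumulation]\label{thm-neg}
Let $\lc$ be a nondegenerate threshold with $\fm<0$. Then
\[
N(\lambda)\sim\gamma\,(\lc-\lambda)^{-1/2}\quad\text{as }\lambda\uparrow\lc,
\]
and there is a nondecreasing sequence of singular values $\lambda_j$ with $\lc-\lambda_j\sim\gamma^2j^{-2}$. If the singular values below $\lc$ fill no interval, then the $\lambda_j$ are bifurcation points.
\end{thm}

The proviso in the last sentence holds, for instance, if the data are analytic in $\lambda$ and one value slightly below $\lc$ is not singular. For the opposite sign the picture is entirely different.

\begin{thm}[Absence of bifurcation]\label{thm-pos}
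Let $\lc$ be a nondegenerate threshold with $\fm>0$. Then $N(\lambda)$ stays bounded as $\lambda\uparrow\lc$, and $\ker Q_\lc$ is finite-dimensional and consists of smooth functions. If $\ker Q_\lc=\{0\}$, then there is $\delta>0$ such that for $|\lambda-\lc|<\delta$ the value $\lambda$ is not singular and $y_\lambda$ is the only equilibrium $y$ with $\|y-y_\lambda\|_{C^2(\overline\Omega)}<\delta$.
\end{thm}

Both signs occur for a standard material. Part (i) of the next theorem answers the question above in the negative.

\begin{thm}[Neo-Hookean layers]\label{thm-ex}
Let $d=3$ and $W(F)=\frac12|F|^2-\log\det F$. There are a torus of revolution $\Sigma$ and thin layers $\Omega^{\rm ex}$, $\Omega^{\rm in}$ on its outer and inner side with the following properties. Each layer carries an analytic branch of equilibria $y_\lambda$, $0\le\lambda\le\frac12$, consisting of orientation preserving embeddings, with $y_0=\mathrm{id}$ and with a nondegenerate threshold $\lc\in(0,\frac12)$. Moreover:
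\begin{itemize}
\item[\textup{(i)}] For $\Omega^{\rm ex}$ one has $\fm>0$, and $Q_\lambda[u]>0$ for all $u\in V\setminus\{0\}$ and $\lambda\le\lc$. For some $\delta>0$ the interval $[0,\lc+\delta)$ contains neither singular values nor bifurcation points.
\item[\textup{(ii)}] For $\Omega^{\rm in}$ one has $\fm<0$, and there are bifurcation points $\lambda_j$ with $\lc-\lambda_j\sim\gamma^2j^{-2}$.
\end{itemize}
\end{thm}

At an isolated threshold no sign condition is needed for accumulation.

\begin{thm}[Isolated thresholds]\label{thm-iso}
Let $\lc$ be an isolated threshold. Then either $\dim\ker Q_\lc=\infty$, or singular values accumulate at $\lc$. If $\dim\ker Q_\lc<\infty$ and the singular values fill no interval, then bifurcation points accumulate at $\lc$.
\end{thm}

We do not treat the borderline case $\fm=0$, nor thresholds which are neither nondegenerate nor isolated. Theorem~\ref{thm-pos} does not exclude creases \cite{HM}, as these are not small in $C^2$.

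\subsection{Structure of the paper}

Section~\ref{sec-prel} reduces the second variation to a scalar operator on $\Sigma$ and records a bifurcation criterion. In Section~\ref{sec-scalar} we compare scalar operators of this kind with a harmonic oscillator. The four theorems are proved in Section~\ref{sec-proofs}.

\subsection{Notations}

We write $n=d-1$, $D=-\rmi\partial$ and $a_\pm=\max\{\pm a,0\}$. The norm in $H^r(\Sigma)$ or $H^r(\RR^n)$ is $\|\cdot\|_r$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $L^2$. The Morse index of a form is denoted by $\ind$.

By $\Psi^r$ we denote the classical pseudodifferential operators of order $r$, for which we use the standard calculus \cite[Chapter~18]{Hor}. Functions on $\Sigma$ are identified with half-densities by means of the surface measure. Thus in every chart the principal and subprincipal symbols are the first two terms of the Weyl symbol.

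Unless stated otherwise, $\lambda$ ranges over a small neighbourhood of $\lc$, all operators depend smoothly on $\lambda$, and the constants $c,C>0$ do not depend on it.

\section{Preliminaries}\label{sec-prel}

In this section $\lc$ is a threshold. We first pass from $Q_\lambda$ to a matrix operator on $\Sigma$, then to a scalar one, and finally explain how bifurcation is detected.

\subsection{Reduction to the boundary}\label{ssec-dn}

We recall some standard facts on the Dirichlet problem for strongly elliptic systems, see \cite{ADN,Grubb}. Let $L_\lambda$ be the differential operator associated with $Q_\lambda$. By the last requirement on a threshold, $L_\lambda:W^{1,p}_0(\Omega)\to W^{-1,p}(\Omega)$ is an isomorphism for $1<p<\infty$. Let $K_\lambda f$ be the solution of $L_\lambda u=0$ with $u=f$ on $\Sigma$ and $u=0$ on $\Sigma_0$. The operator $K_\lambda$ is bounded from $W^{1-1/p,p}(\Sigma)$ to $W^{1,p}(\Omega)$, and bounded and injective from $H^{r-1/2}(\Sigma)$ to $H^r(\Omega)$ for $r\ge0$.

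The Dirichlet-to-Neumann map is defined by $\langle\Lambda_\lambda f,g\rangle=Q_\lambda(K_\lambda f,K_\lambda g)$. It is a symmetric operator in $\Psi^1$ with principal symbol $Z_\lambda$, and it commutes with complex conjugation. Each homogeneous term of its symbol at $x$ depends smoothly on finitely many derivatives at $x$ of the coefficients of $Q_\lambda$ and of a parametrization of $\Sigma$.

Every $u\in V$ can be written uniquely as $u=v+K_\lambda f$ with $v\in H^1_0$ and $f\in H^{1/2}$, and the two summands are $Q_\lambda$-orthogonal:
\begin{equation}\label{split}
Q_\lambda[v+K_\lambda f]=Q_\lambda[v]+\langle\Lambda_\lambda f,f\rangle .
\end{equation}
Hence $\ker Q_\lambda=K_\lambda(\ker\Lambda_\lambda\cap H^{1/2})$, and $N(\lambda)=N_0+\ind\Lambda_\lambda$ with a finite constant $N_0$.

\subsection{The Schur complement and adapted coordinates}

In this subsection the threshold is nondegenerate. We first note that $s$ does not depend on the choice of $E$. A term of order $-1$ in $E$ does not contribute at $\rho$, because $Z_\lc(\rho)$ annihilates the eigenvector. A phase factor $e^{\rmi\phi}$ contributes the Poisson bracket of $\zeta_\lc$ and $\phi$, which vanishes at $\rho$. Complex conjugation shows that $-\rho$ gives the same value $s$.

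\begin{lem}\label{lem-schur}
There are invertible operators $T_\lambda\in\Psi^0$ such that
\begin{equation}\label{schur}
T_\lambda^*\Lambda_\lambda T_\lambda=\begin{pmatrix}P_\lambda&0\\0&B_\lambda\end{pmatrix}\mod\Psi^{-\infty},
\end{equation}
where $P_\lambda,B_\lambda\in\Psi^1$ are symmetric, $P_\lambda$ is scalar, and $B_\lambda$ has a positive definite principal symbol. The principal symbol $p_\lambda$ of $P_\lambda$ equals $\zeta_\lambda$ near $\pm\rho$, and $p_\lc>0$ off the rays through $\pm\rho$. The subprincipal symbol of $P_\lc$ equals $s$ at $\pm\rho$.
\end{lem}

\begin{proof}
Near $\pm\rho$ we complete a unit eigenvector for $\zeta_\lambda$ to a smooth unitary matrix and write the latter as $e^{\rmi H_\lambda}$ with $H_\lambda$ Hermitian. We extend $H_\lambda$ to $S^*\Sigma$ by a cutoff. An operator $U_\lambda\in\Psi^0$ with principal symbol $e^{\rmi H_\lambda}$ has index zero. After adding a smoothing operator, it is therefore invertible for $\lambda$ near $\lc$. Write
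\[
U_\lambda^*\Lambda_\lambda U_\lambda=\begin{pmatrix}A&G^*\\G&B\end{pmatrix}
\]
with $A$ scalar. The principal symbol of $B$ is positive definite: near $\pm\rho$ because $\zeta_\lambda$ is simple, and elsewhere because $Z_\lambda>0$. With a symmetric parametrix $B^\#$ of $B$, we obtain \eqref{schur} for
\[
T_\lambda=U_\lambda\begin{pmatrix}1&0\\-B^\#G&1\end{pmatrix},\qquad P_\lambda=A-G^*B^\#G .
\]
Near $\pm\rho$ the operator $G$ has order $0$, so $P_\lambda-A$ has order $-1$ there. This gives the claims near $\pm\rho$. Off the two rays, $p_\lc$ is a Schur complement of a positive definite matrix.
\end{proof}

\begin{lem}\label{lem-coord}
There are coordinates satisfying \eqref{normal}. Any such coordinates are the member at $\lc$ of a smooth family of coordinates in which, on a conic neighbourhood of $(0,e_1)$,
\begin{equation}\label{form}
p_\lambda(x,\pm\xi)=\xi_1\big(\mu(\lambda)+h_\lambda(x,\xi'/\xi_1)\big),\qquad h_\lambda(0)=0,\quad \mathrm dh_\lambda(0)=0,
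\end{equation}
with $\mu(\lambda)=\alpha(\lc-\lambda)+O(|\lambda-\lc|^2)$.
\end{lem}

\begin{proof}
Start from any coordinates with $\rho=(0,e_1)$. Completing the square, we write the quadratic Taylor polynomial as $\beta x_1^2+q(x'-x_1a,\theta-x_1b)$ with $a,b\in\RR^{n-1}$. We first replace $x'$ by $x'-x_1a$, and then $x_1$ by $x_1(1+b\cdot x')$. To first order in $(x,\theta)$, the first change does not affect $\theta$, and the second one only replaces $\theta$ by $\theta-x_1b$. This proves \eqref{normal}.

The function $\zeta_\lambda(x,(1,\theta))$ has a nondegenerate minimum $\mu(\lambda)$ at a point $(x_\lambda,\theta_\lambda)$ depending smoothly on $\lambda$, and $\mu'(\lc)=-\alpha$. We translate $x_\lambda$ to the origin and replace $x_1$ by $x_1+\theta_\lambda\cdot x'$. This preserves $\xi_1$ and replaces $\theta$ by $\theta-\theta_\lambda$, which gives \eqref{form}.
\end{proof}

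\subsection{Spectral flow and bifurcation}

Put $\langle D\rangle=(1-\Delta_\Sigma)^{1/2}$ and $\mathcal B_\lambda=\langle D\rangle^{-1/2}\Lambda_\lambda\langle D\rangle^{-1/2}$. This is a norm continuous family of bounded self-adjoint operators in $L^2(\Sigma;\CC^d)$. Its essential spectrum consists of the eigenvalues of $Z_\lambda$ on $S^*\Sigma$, so $\mathcal B_\lambda$ is Fredholm when the complementing condition holds.

We use two facts from \cite{FPR}. First, the spectral flow is additive under direct sums and invariant under continuous families of congruences. Second, let $e_\lambda$, $\lambda\in[\lambda',\lambda'']$, be a smooth family of functions near $0\in\RR^m$ with $\mathrm de_\lambda(0)=0$. If the Hessians at $0$ of $e_{\lambda'}$ and $e_{\lambda''}$ are invertible and have different Morse indices, then every neighbourhood of $[\lambda',\lambda'']\times\{0\}$ contains a pair $(\lambda,a)$ with $a\ne0$ and $\mathrm de_\lambda(a)=0$.

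\begin{lem}\label{lem-bif}
Let the complementing condition hold at $\lambda_*$. Suppose that every neighbourhood of $\lambda_*$ contains nonsingular values $\lambda'<\lambda''$ between which $\mathcal B_\lambda$ has nonzero spectral flow. Then $\lambda_*$ is a bifurcation point.
\end{lem}

\begin{proof}
The equilibrium equations for $y_\lambda+u$ define a smooth map from $\{u\in C^{2,1/2}(\overline\Omega):u|_{\Sigma_0}=0\}$ to $C^{0,1/2}(\overline\Omega)\times C^{1,1/2}(\Sigma)$. By Schauder theory its derivative at $u=0$, $\lambda=\lambda_*$ is Fredholm. Its kernel $\mathcal K$ is the real part of $\ker Q_{\lambda_*}$, and its range is the annihilator of $\mathcal K$.

The Lyapunov--Schmidt reduction gives reduced energies $e_\lambda$ on $\mathcal K$ whose small critical points correspond to the equilibria near $y_\lambda$. The Hessian of $e_\lambda$ at $0$ is the Schur complement of $Q_\lambda$ with respect to the $L^2$-orthogonal complement of $\mathcal K$ in $V$, on which $Q_\lambda$ is invertible for $\lambda$ near $\lambda_*$. By congruence invariance and \eqref{split}, this Hessian has the same spectral flow as $Q_\lambda$ and as $\mathcal B_\lambda$. Its Morse indices at $\lambda'$ and $\lambda''$ therefore differ, and the second fact applies.
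\end{proof}

\section{Scalar operators with doubly characteristic rays}\label{sec-scalar}

In this section we analyse the operators $P_\lambda$. The results will also be needed for a second family, so we isolate the relevant properties.

\begin{definition}
A smooth family of symmetric scalar operators $P_\lambda\in\Psi^1$ is \emph{of type} $(\mu,\beta,q,s)$ if the following holds. Its principal symbol has the form \eqref{form} with $\mu(\lc)=0$, and $p_\lc>0$ off the rays through $\pm\rho$. The quadratic part of $h_\lc$ is the positive definite form $\beta x_1^2+q(x',\theta)$. The subprincipal symbol of $P_\lc$ equals $s$ at $\pm\rho$.
\end{definition}

\begin{prop}\label{prop-scalar}
Let $P_\lambda$ be of type $(\mu,\beta,q,s)$.
\begin{itemize}
\item[\textup{(i)}] If $s+\omega_0>0$, then for all $\lambda$ near $\lc$ with $\mu(\lambda)\ge0$,
\[
\langle P_\lambda f,f\rangle\ge c\|f\|^2-C\|f\|_{-1/2}^2,\qquad f\in H^{1/2}(\Sigma).
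\]
\item[\textup{(ii)}] Fix $c_0\in\RR$, and let $\mathcal N(\lambda)$ be the Morse index of $\langle P_\lambda f,f\rangle+c_0\|f\|^2_{-1/2}$. As $\lambda\to\lc$ with $\mu(\lambda)>0$,
\[
\sqrt{\beta\mu(\lambda)}\;\mathcal N(\lambda)\to\sum_k(s+\omega_k)_- .
\]
\end{itemize}
\end{prop}

For $\lambda=\lc$, part (i) is a case of Melin's inequality. We need it uniformly in $\lambda$, and we derive both parts from one comparison.

\subsection{The model operator}

Write $q=\sum_{j=1}^{2n-2}l_j^2$ with real linear forms $l_j$. On functions in $\RR^n$ whose Fourier transform is supported in $\{\xi_1>0\}$ we define
\[
X_0=\sqrt\beta\,D_1^{1/4}\Big(x_1+\tfrac14D_1^{-1}(x'\cdot D'+D'\cdot x')\Big)D_1^{1/4},\qquad X_j=l_j\big(D_1^{1/2}x',D_1^{-1/2}D'\big),
\]
and, for $\mu\ge0$,
\[
M_\mu[f]=\sum_{j=0}^{2n-2}\|X_jf\|^2+\mu\|D_1^{1/2}f\|^2 .
\]
The principal symbol of $X_j$ is $\xi_1^{1/2}w_j$, where $w_0=\sqrt\beta(x_1+\frac12x'\cdot\theta)$, $w_j=l_j(x',\theta)$ and $\theta=\xi'/\xi_1$. The $w_j$ are local coordinates in the $(x,\theta)$-space, and $h_\lc=\sum w_j^2+O(|w|^3)$.

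Let $\hat f$ be the unitary Fourier transform in $x_1$, and put
\[
(\mathcal Ff)(\varrho,t)=r^{(2-n)/4}\hat f(r,r^{-1/2}t),\qquad r=\varrho^2/4 .
\]
The last substitution is the classical one which relates the Coulomb problem to the oscillator. The map $\mathcal F$ is unitary onto $L^2(\RR_+\times\RR^{n-1})$. By the chain rule it transforms $X_0$ into $\rmi\sqrt\beta\,\partial_\varrho$, $X_j$ into $l_j(t,D_t)$, and $D_1$ into $\varrho^2/4$. Thus $M_\mu$ becomes the form of
\[
\mathcal H_\mu=-\beta\partial_\varrho^2+\tfrac14\mu\varrho^2+q^w(t,D_t).
\]
In particular, $M_\mu[f]\ge\omega_0\|f\|^2$. For $\mu>0$ and a Dirichlet condition at $\varrho=0$, the eigenvalues of $\mathcal H_\mu$ are $\frac12\sqrt{\beta\mu}\,(4l+3)+\omega_k$, $l\ge0$. For fixed $\mathcal E$ the number of those below $\mathcal E$ is
\begin{equation}\label{count}
\frac1{2\sqrt{\beta\mu}}\sum_k(\mathcal E-\omega_k)_++O(1),\qquad\mu\downarrow0 .
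\end{equation}
The same formula holds for the Dirichlet problem on $\{\varrho>\varrho_0\}$ with fixed $\varrho_0$. Indeed, for each of the finitely many relevant $k$, a Dirichlet condition at $\varrho_0$ changes the count by at most one, and $(0,\varrho_0)$ contributes $O(1)$.

\subsection{Comparison with the model}

We work in the coordinates of \eqref{form}. Fix a zero order symbol $\psi(\xi)$ supported in $\{\xi_1\ge1,\,|\xi'|\le\xi_1\}$ and equal to $1$ on $\{\xi_1\ge2,\,|\xi'|\le\xi_1/2\}$, and write $\tilde v=\psi(D)v$.

\begin{lem}\label{lem-comp}
For every $\varepsilon>0$ there is a conic neighbourhood $\mathcal V$ of $(0,e_1)$ with the following property. Let $\chi$ range over a bounded set of zero order operators, on $\Sigma$ or on $\RR^n$, which are microsupported in $\mathcal V$ and produce functions supported in a fixed compact part of the chart. Then for $v=\chi f$, $f\in H^{1/2}$, and all $\lambda$ near $\lc$ with $\mu=\mu(\lambda)\ge0$,
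\[
\big|\langle P_\lambda v,v\rangle-M_\mu[\tilde v]-s\|\tilde v\|^2\big|\le\varepsilon\big(M_\mu[\tilde v]+\|\tilde v\|^2\big)+C\|f\|^2_{-1/2}.
\]
\end{lem}

\begin{proof}
For small $\mathcal V$ the map $f\mapsto v-\tilde v$ is smoothing, so we may compute microlocally near $(0,e_1)$. By Taylor's formula, $h_\lambda=\sum_{j,k}(\delta_{jk}+r_{jk})w_jw_k$ with smooth real $r_{jk}=r_{kj}$ which vanish for $\lambda=\lc$, $w=0$. Let $R_{jk}\in\Psi^0$ have principal symbol $r_{jk}$. Then
\[
R=P_\lambda-\mu D_1-\sum_jX_j^2-\sum_{j,k}X_jR_{jk}X_k-s
\]
has order zero near the ray. By the composition formula, every term in the subprincipal symbol of $X_j^2$ or of $X_jR_{jk}X_k$ contains an undifferentiated factor $w_j$, $w_k$ or $r_{jk}$. Hence the zero order symbol of $R$ also vanishes for $\lambda=\lc$, $w=0$.

Given $\varepsilon'>0$, the principal symbols of $R$ and $R_{jk}$ are thus smaller than $\varepsilon'/2$ in modulus near $\overline{\mathcal V}$, provided $\mathcal V$ and $|\lambda-\lc|$ are small. The $L^2$ bound modulo lower order terms gives
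\[
\|R_{jk}X_k\tilde v\|\le\varepsilon'\|X_k\tilde v\|+C\|f\|_{-1/2},\qquad\|R\tilde v\|\le\varepsilon'\|\tilde v\|+C\|f\|_{-1/2}.
\]
The claim follows from the Cauchy--Schwarz inequality if $\varepsilon'$ is small enough.
\end{proof}

The family $f\mapsto\overline{P_\lambda\bar f}$ is of the same type as $P_\lambda$. Hence functions microlocalized near $-\rho$ are covered by the lemma after complex conjugation.

\subsection{Lower bound and eigenvalue counting}

\begin{proof}[Proof of Proposition~\ref{prop-scalar}]
\emph{Step 1: a lower bound for the form.} Fix $\varepsilon\in(0,1)$. Choose symmetric $\chi_+,\chi_-,\chi_0\in\Psi^0$ with $\sum\chi_i^2=1$ modulo $\Psi^{-\infty}$, such that $\chi_\pm$ is supported in the chart and microsupported in $\pm\mathcal V$, and $\chi_0$ is microsupported away from $\pm\rho$. Modulo smoothing operators,
\[
P_\lambda-\sum_i\chi_iP_\lambda\chi_i=\tfrac12\sum_i[\chi_i,[\chi_i,P_\lambda]]\in\Psi^{-1}.
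\]
Put $v_+=\chi_+f$ and $v_-=\overline{\chi_-f}$. Lemma~\ref{lem-comp} for $v_\pm$ and G\aa rding's inequality for $\chi_0f$ yield
\begin{equation}\label{lower}
\langle P_\lambda f,f\rangle\ge\sum_\pm\Big((1-\varepsilon)M_\mu[\tilde v_\pm]+(s-\varepsilon)\|\tilde v_\pm\|^2\Big)+\|\chi_0f\|^2-C_\varepsilon\|f\|^2_{-1/2}.
\end{equation}
Moreover, $\|f\|^2=\sum_\pm\|\tilde v_\pm\|^2+\|\chi_0f\|^2+O(\|f\|^2_{-1/2})$. Since $M_\mu\ge\omega_0$, part (i) follows for small $\varepsilon$.

\emph{Step 2: the upper bound in \textup{(ii)}.} The embedding $L^2(\Sigma)\subset H^{-1/2}(\Sigma)$ is compact. Hence there is a subspace of finite codimension, independent of $\lambda$, on which
\[
(C_\varepsilon+|c_0|)\|f\|^2_{-1/2}\le\varepsilon\Big(\sum_\pm\|\tilde v_\pm\|^2+\|\chi_0f\|^2\Big).
\]
The functions $\mathcal F\tilde v_\pm$ vanish near $\varrho=0$. By \eqref{lower} and the min-max principle, $\mathcal N(\lambda)$ exceeds twice the number of eigenvalues of $\mathcal H_\mu$ below $(2\varepsilon-s)/(1-\varepsilon)$ by at most a constant depending on $\varepsilon$. We apply \eqref{count}, let $\lambda\to\lc$, and then let $\varepsilon\to0$.

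\emph{Step 3: the lower bound in \textup{(ii)}.} We may assume $s<0$. Fix $0<\mathcal E<-s$ and $\varepsilon$ with $(1+\varepsilon)\mathcal E+s+\varepsilon<0$. Let $\mathcal G$ be the preimage under $\mathcal F$ of the spectral subspace below $\mathcal E$ of the Dirichlet realization of $\mathcal H_\mu$ on $\{\varrho>\varrho_0\}$, the functions being extended by zero. The large number $\varrho_0$ will be chosen last.

For $f\in\mathcal G$ the function $\mathcal Ff$ involves only a fixed finite set of eigenfunctions of $q^w(t,D_t)$, and $\|\partial_\varrho\mathcal Ff\|\le C\|f\|$. The map $\mathcal F$ transforms $x'$, $D_1^{-1}D'$ and $x_1$ into
\[
2\varrho^{-1}t,\qquad2\varrho^{-1}D_t,\qquad2\rmi\varrho^{-1/2}\partial_\varrho\,\varrho^{-1/2}-\varrho^{-2}(t\cdot D_t+D_t\cdot t).
\]
Therefore, with $C$ independent of $\mu$ and $\varrho_0$,
\begin{equation}\label{loc}
\|f\|_{-1/2}+\|xf\|+\|D_1^{-1}D'f\|\le C\varrho_0^{-1}\|f\|,\qquad f\in\mathcal G .
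\end{equation}

Take $\chi=\chi_1(x)\chi_2(D)$ as in Lemma~\ref{lem-comp}, where $0\le\chi_i\le1$, $\chi_1=1$ near $0$, $\chi_2=1$ for large $\xi$ in a cone around $e_1$, and $\psi=1$ near the support of $\chi_2$. For $v=\chi f$, estimate \eqref{loc} gives $\|\tilde v-f\|\le C\varrho_0^{-1}\|f\|$. The commutators of $\chi$ with $X_j\psi(D)$ and with $D_1^{1/2}\psi(D)$ have order $-\frac12$. Since also $\chi X_j\psi(D)=\chi X_j$ and $\|\chi\|\le1$, we get
\[
M_\mu[\tilde v]^{1/2}\le M_\mu[f]^{1/2}+C\|f\|_{-1/2}\le\big(\mathcal E^{1/2}+C\varrho_0^{-1}\big)\|f\| .
\]
Now let $f_\pm\in\mathcal G$, and regard $v=\chi f_++\overline{\chi f_-}$ as a function on $\Sigma$. The two summands have disjoint microsupports, so the cross terms are $O(\|f_+\|_{-1/2}\|f_-\|_{-1/2})$. Lemma~\ref{lem-comp} shows that
\[
\langle P_\lambda v,v\rangle+c_0\|v\|^2_{-1/2}\le\big((1+\varepsilon)\mathcal E+s+\varepsilon+C\varrho_0^{-1}\big)\big(\|f_+\|^2+\|f_-\|^2\big).
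\]
For a fixed large $\varrho_0$ the first factor on the right is negative, whence $\mathcal N(\lambda)\ge2\dim\mathcal G$. It remains to use \eqref{count} and to let $\mathcal E\uparrow-s$.
\end{proof}

\section{Equilibria near a threshold}\label{sec-proofs}

We now prove the main results. The two signs of $\fm$ are treated in Sections~\ref{ssec-neg} and~\ref{ssec-pos}, the examples in Section~\ref{ssec-ex}, and isolated thresholds in Section~\ref{ssec-iso}.

\subsection{The case $\fm<0$}\label{ssec-neg}

\begin{proof}[Proof of Theorem~\ref{thm-neg}]
The smoothing term in \eqref{schur} is bounded, as a form, by $c_0\|\cdot\|^2_{-1/2}$ for some $c_0$. The Morse index of $\langle B_\lambda\,\cdot,\cdot\rangle-c_0\|\cdot\|^2_{-1/2}$ is bounded by G\aa rding's inequality. The asymptotics of $N(\lambda)$ thus follow from Proposition~\ref{prop-scalar}(ii), applied with $\pm c_0$, and from $\mu(\lambda)\sim\alpha(\lc-\lambda)$.

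Fix $\lambda_0$ slightly below $\lc$. On $[\lambda_0,\lc)$ the function $N$ is locally bounded and lower semicontinuous, and it is constant near every nonsingular value. For large $j$ put $\lambda_j=\inf\{\lambda\ge\lambda_0:N(\lambda)\ge j\}$. Then $\lambda_j\to\lc$, and every neighbourhood of $\lambda_j$ contains an open interval on which $N<j$ and one on which $N\ge j$. Hence $\lambda_j$ is singular and $\gamma(\lc-\lambda_j)^{-1/2}\sim j$.

If the singular values fill no interval, both intervals contain nonsingular values. The spectral flow between two such values is, up to sign, the difference of the Morse indices. So Lemma~\ref{lem-bif} applies.
\end{proof}

\subsection{The case $\fm>0$}\label{ssec-pos}

Throughout this subsection $\lc$ is nondegenerate and $\fm>0$. Proposition~\ref{prop-scalar}(i) and \eqref{schur} give
\begin{equation}\label{melin}
\langle\Lambda_\lambda f,f\rangle\ge c\|f\|^2-C\|f\|^2_{-1/2},\qquad f\in H^{1/2},\quad\lambda\le\lc .
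\end{equation}

\begin{lem}\label{lem-hypo}
Every distribution $f$ with $\Lambda_\lc f=0$ is smooth.
\end{lem}

\begin{proof}
Let $f\in H^{r-1/2}$, $\Lambda=\Lambda_\lc$ and $J=\langle D\rangle^r(1+\varepsilon\langle D\rangle)^{-1}$, $0<\varepsilon\le1$. The operators $J$ and $\varepsilon J$ form bounded families of orders $r$ and $r-1$, with symbols of type $(1,0)$, and $J^{-1}=\langle D\rangle^{-r}+\varepsilon\langle D\rangle^{1-r}$. Hence
\[
J\Lambda J^{-1}+J^{-1}\Lambda J-2\Lambda=[[J,\Lambda],J^{-1}]
\]
is a bounded family of order $-1$. The function $v=Jf\in H^{1/2}$ satisfies $J\Lambda J^{-1}v=0$, so $|\langle\Lambda v,v\rangle|\le C\|v\|^2_{-1/2}$. By \eqref{melin}, $\|Jf\|\le C\|f\|_{r-1/2}$ uniformly in $\varepsilon$. Thus $f\in H^r$, and we iterate.
\end{proof}

For $\lambda>\lc$ inequality \eqref{melin} is false. The following substitute holds on both sides of the threshold. For the nonlinear problem it is essential that its multiplier is a vector field up to terms of order zero.

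\begin{prop}\label{prop-comm}
There are smooth families of real vector fields $X_\lambda$ on $\Sigma$ and of operators $A_\lambda\in\Psi^0$ such that, for all $\lambda$ near $\lc$ and $f\in H^1(\Sigma;\CC^d)$,
\begin{equation}\label{comm}
\re\langle\Lambda_\lambda f,(A_\lambda-2X_\lambda)f\rangle\ge c\|f\|^2-C\|f\|^2_{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $X=X_\lambda$ be equal to $x_1\partial_{x_1}+\frac12x'\cdot\partial_{x'}$ near $x=0$, in the coordinates of Lemma~\ref{lem-coord}. The operator $\mathcal X=X+\frac12\Div_\Sigma X$ is skew-symmetric. The principal and subprincipal symbols of $[\mathcal X,P_\lambda]$ are obtained from those of $P_\lambda$ by applying the cotangent lift $H$ of $X$. Near $x=0$, in the variables $(x,\xi_1,\theta)$,
\[
H=H'-\xi_1\partial_{\xi_1},\qquad H'=x_1\partial_{x_1}+\tfrac12x'\cdot\partial_{x'}+\tfrac12\theta\cdot\partial_\theta .
\]
By \eqref{form}, near $\pm\rho$ we have
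\[
p_\lambda+Hp_\lambda=|\xi_1|\,H'h_\lambda ,
\]
so the term $\mu(\lambda)$ has cancelled. The function $H'h_\lambda$ vanishes to second order at $0$, and at $\lc$ its quadratic part is $2\beta x_1^2+q(x',\theta)$. At $\pm\rho$ the field $H$ is radial, so it annihilates there the subprincipal symbol, which is homogeneous of degree zero.

In particular, $p_\lc+Hp_\lc>0$ on a punctured neighbourhood of $\pm\rho$ in $S^*\Sigma$. Take a symmetric $\chi\in\Psi^0$, microsupported away from $\pm\rho$, whose principal symbol is nonnegative everywhere and positive outside this neighbourhood. For a large constant $\kappa$ the family
\[
\widetilde P_\lambda=P_\lambda+[\mathcal X,P_\lambda]+\tfrac\kappa2(\chi P_\lambda+P_\lambda\chi)
\]
is then of type $(0,2\beta,q,s)$. Proposition~\ref{prop-scalar}(i) gives, for all $\lambda$ near $\lc$ and smooth $g$,
\[
\re\langle P_\lambda g,(1+\kappa\chi-2\mathcal X)g\rangle=\langle\widetilde P_\lambda g,g\rangle\ge c\|g\|^2-C\|g\|^2_{-1/2}.
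\]
For large $\kappa$, G\aa rding's inequality gives the same bound for
\[
\re\langle B_\lambda g,(\kappa-2\mathcal X)g\rangle=\langle(\kappa B_\lambda+[\mathcal X,B_\lambda])g,g\rangle .
\]
We apply the two bounds to the components of $T_\lambda^{-1}f$, add them, and use \eqref{schur}. Since $\mathcal X$ is scalar, $T_\lambda\mathcal XT_\lambda^{-1}-X\in\Psi^0$. This proves \eqref{comm} for smooth $f$, and by density for $f\in H^1$.
\end{proof}

\begin{lem}\label{lem-nonlin}
Let $y_\lambda+u$ be an equilibrium with $\|u\|_{C^2}$ small, and let $f=u|_\Sigma$ and $b=\|u\|_{W^{1,3}(\Omega)}$. Then
\[
b^3\le C\|u\|_{C^2}\|f\|^2,\qquad|\langle\Lambda_\lambda f,(A_\lambda-2X_\lambda)f\rangle|\le Cb^3,
\]
and $|\langle\Lambda_\lambda f,g\rangle|\le Cb^2\|g\|_{W^{2/3,3}(\Sigma)}$ for all $g\in W^{2/3,3}(\Sigma)$.
\end{lem}

\begin{proof}
We drop the index $\lambda$ from the operators. Let $\Phi(x,u,\nabla u)$ be the remainder of the second order Taylor expansion of $W$ at $(y_\lambda,\nabla y_\lambda)$, and put $m=|u|+|\nabla u|$. Then $\Phi$ and $\Phi_x$ are $O(m^3)$, while $\Phi_u$ and $\Phi_F$ are $O(m^2)$. The equilibrium equations read
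\begin{equation}\label{weak}
Q(u,\phi)=-\int_\Omega\big(\Phi_u\cdot\bar\phi+\Phi_F:\nabla\bar\phi\big)\dd x,\qquad\phi\in V.
\end{equation}
Since $\langle\Lambda f,g\rangle=Q(u,Kg)$, H\"older's inequality gives the last claim. As $A$ is bounded in $W^{2/3,3}(\Sigma)$, the trace theorem then gives $|\langle\Lambda f,Af\rangle|\le Cb^3$.

Next, \eqref{weak} shows that $v=u-Kf$ satisfies $\|v\|_{W^{1,p}}\le C\|m^2\|_{L^p}$. Taking $p=\frac32$ and $p=3$ we get
\begin{equation}\label{v}
\|v\|_{W^{1,3/2}}\le Cb^2,\qquad\|v\|_{W^{1,3}}\le C\|u\|_{C^1}\,b .
\end{equation}
For small $u$ it follows that $b\le2\|Kf\|_{W^{1,3}}\le C\|f\|_{W^{2/3,3}}$. With a Littlewood--Paley decomposition $f=\sum f_k$,
\[
\|f\|^3_{W^{2/3,3}}\le C\sum_k4^k\|f_k\|_{L^3}^3\le C\sum_k4^k\|f_k\|_{L^\infty}\|f_k\|^2\le C\|f\|_{C^2}\|f\|^2 .
\]
This proves the first claim.

It remains to estimate $\langle\Lambda f,Xf\rangle$. Extend $X$ to a smooth vector field on $\overline\Omega$ vanishing near $\Sigma_0$. Since $X$ is tangent to $\partial\Omega$, the divergence theorem gives
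\begin{equation}\label{inner}
\int_\Omega\big(\Phi_u\cdot Xu+\Phi_F:\nabla(Xu)\big)\dd x=\int_\Omega\big(\Phi_F:(\nabla u\,\nabla X)-X\cdot\Phi_x-\Phi\Div X\big)\dd x .
\end{equation}
The right-hand side is $O(b^3)$, so $Q(u,Xu)=O(b^3)$ by \eqref{weak}.

Identity \eqref{inner} also applies to the quadratic density of $Q$. It shows that $Q(w,Xw)=Q'[w]$ for real $w\in H^2(\Omega)$, where $Q'$ is a symmetric integral form in $(w,\nabla w)$ with bounded coefficients. We apply this to $u$ and to $Kf\in H^2$. Since $XKf$ has trace $Xf$ on $\Sigma$,
\[
\langle\Lambda f,Xf\rangle=Q(Kf,XKf)=Q'[Kf]=Q(u,Xu)-Q'(v,u+Kf).
\]
By \eqref{v} and H\"older's inequality the last term is $O(b^3)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pos}]
By \eqref{melin}, for $\lambda\le\lc$ the form of $\Lambda_\lambda$ is positive on a fixed subspace of finite codimension. Together with Lemma~\ref{lem-hypo}, this proves the first assertion.

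Let $\ker Q_\lc=\{0\}$ and suppose that the second assertion fails. Then there are $\lambda_j\to\lc$ and $u_j\ne0$ such that either all $u_j$ lie in $\ker Q_{\lambda_j}$, or all $y_{\lambda_j}+u_j$ are equilibria and $u_j\to0$ in $C^2$. We claim that in both cases the traces $f_j=u_j|_\Sigma$ satisfy, for large $j$,
\begin{equation}\label{seq}
0<\|f_j\|\le C\|f_j\|_{-1/2},\qquad\langle\Lambda_{\lambda_j}f_j,g\rangle=o(\|f_j\|)\quad\text{for every smooth }g .
\end{equation}

In the first case $0\ne f_j\in H^{1/2}$ and $\Lambda_{\lambda_j}f_j=0$. We apply \eqref{comm} to mollifications $f_j^\varepsilon$. By Friedrichs' lemma $\Lambda_{\lambda_j}f_j^\varepsilon\to0$ in $H^{1/2}$ as $\varepsilon\to0$, while $(A_{\lambda_j}-2X_{\lambda_j})f_j^\varepsilon$ stays bounded in $H^{-1/2}$. This gives \eqref{seq}.

In the second case Lemma~\ref{lem-nonlin} shows that $f_j\ne0$ and that the left-hand side of \eqref{comm} is $o(\|f_j\|^2)$. It also shows that $\langle\Lambda_{\lambda_j}f_j,g\rangle=O(\|f_j\|^{4/3})$. Again \eqref{seq} follows.

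A subsequence of $f_j/\|f_j\|$ converges in $H^{-1/2}$. By \eqref{seq} its limit $f$ is nonzero and satisfies $\Lambda_\lc f=0$. By Lemma~\ref{lem-hypo} it is smooth, so $K_\lc f$ is a nonzero element of $\ker Q_\lc$. This is a contradiction.
\end{proof}

\subsection{Neo-Hookean layers}\label{ssec-ex}

Let $d=3$ and $W(F)=\frac12|F|^2-\log\det F$. Then
\[
W_F=F-F^{-T},\qquad\mathbb A[H]=|H|^2+\tr\big(HF^{-1}\overline HF^{-1}\big),
\]
and $\mathbb A$ is strongly elliptic for every $F$. Suppose that $F\nu$ is a unit normal $\mathbf n$ of the deformed surface. Then also $F^{-T}\nu=\mathbf n$, so the traction vanishes. We first compute the impedance in this situation. Put
\[
\sigma=\tfrac12(\sqrt5-1),\qquad\text{so that}\quad1-\sigma=\sigma^2,\quad1+\sigma=\sigma^{-1},\quad1+\sigma^3=2\sigma .
\]

\begin{lem}\label{lem-imp}
Let $\eta=F^{-T}\xi$ and $\tau=|\xi|^2/|\eta|^2$. Then $Z(x,\xi)$ is unitarily equivalent to $|\eta|\big(\mathsf Z(\tau)\oplus\sqrt\tau\big)$, where $\mathsf Z(\tau)$ is a real symmetric $2\times2$ matrix with $\mathsf Z'(\tau)>0$. The matrix $\mathsf Z(\sigma^3)$ is nonnegative and has rank one.
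\end{lem}

\begin{proof}
By homogeneity we may take $|\eta|=1$. The vector $\eta$ is orthogonal to $\mathbf n$. For $\varphi=\rmi a\,\eta+b\,\mathbf n\times\eta-c\,\mathbf n$ the integrand in \eqref{imp} equals $I+\tau|b|^2+|b'|^2$, where
\[
I=(\tau+1)|a|^2+\tau|c|^2+|a'|^2+2|c'|^2+2\re(a'\bar c).
\]
This gives the block structure. The derivative of $\min\int I$ with respect to $\tau$ is $\int(|a|^2+|c|^2)$, evaluated at the minimizer, so $\mathsf Z'>0$. The Euler--Lagrange equations are
\begin{equation}\label{EL}
a''+c'=(\tau+1)a,\qquad2c''=a'+\tau c,
\end{equation}
and $\mathsf Z$ maps $(a,c)(0)$ to $(-a'-c,-2c')(0)$. Let $\tau<1$, $t=\sqrt\tau$ and $r=\sqrt{(1+\tau)/2}$. The decaying solutions are spanned by $(-t,1)e^{-tz}$ and $(1,-r)e^{-rz}$, and their images under $\mathsf Z$ are $(-2r^2,2t)$ and $(2r,-2r^2)$. Thus
\[
\mathsf Z(\tau)=\frac2{1-tr}\begin{pmatrix}r(1-r^2)&r(t-r)\\r(t-r)&t(1-r^2)\end{pmatrix}.
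\]
For $\tau=\sigma^3$ we have $r^2=\sigma$ and $t=r^3$. The matrix is then a positive multiple of $\left(\begin{smallmatrix}1&-r\\-r&r^2\end{smallmatrix}\right)$.
\end{proof}

Next we compute $s$ for a cylinder. The threshold is degenerate there, but the definition of $s$ only requires a simple eigenvalue with a double zero.

\begin{lem}\label{lem-cyl}
Let $\Sigma$ be a circular cylinder of radius $1$ with axis $e_1$, let $F=\operatorname{diag}(\sigma^{3/2},1,1)$, and let $\rho$ be an axial covector. Then $s=-\sigma$ if the body lies inside $\Sigma$, and $s=\sigma$ if it lies outside.
\end{lem}

\begin{proof}
Since the symbol of $\Lambda$ is locally determined, we may take a layer of thickness $\frac12$, periodic along the axis. In the cylindrical frame $\Lambda$ is a Fourier multiplier. Hence $s$ is the limit, as the axial wave number $k$ tends to $+\infty$ in the axisymmetric mode, of its quadratic form on the unit null vector of $Z(\rho)$.

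Put $\kappa=k\sigma^{-3/2}$, let $z/\kappa$ be the distance to $\Sigma$, and consider $u=e^{\rmi kx_1}\big(\rmi a(z)e_1-c(z)\nu\big)$. The azimuthal component decouples and can be omitted. The distance to the axis is $1\mp z/\kappa$, with the upper sign for the inner layer. The second variation per unit area of $\Sigma$ is
\begin{equation}\label{cyl}
\kappa\int_0^{\kappa/2}\Big(1\mp\frac z\kappa\Big)\Big(I+\frac{2|c|^2}{(\kappa\mp z)^2}\Big)\dd z,\qquad\tau=\sigma^3 .
\end{equation}
The null mode of the half-space problem is
\[
a=r\big(e^{-rz}-\sigma e^{-\sigma rz}\big),\qquad c=e^{-\sigma rz}-\sigma e^{-rz},\qquad r=\sqrt\sigma .
\]
It satisfies $\int_0^\infty I=0$ and $(a,c)(0)=\sigma^2(r,1)$, so that $a(0)^2+c(0)^2=\sigma^3$.

The integral in \eqref{cyl} is coercive on $H^1_0(0,\kappa/2)$, uniformly in $\kappa$, because $\mathbb A$ is constant and strongly elliptic. After a cutoff near $z=\kappa/2$, the null mode solves its Euler--Lagrange equations up to $O(\kappa^{-1})$ in $H^{-1}$. The minimum of \eqref{cyl} with the same boundary values therefore differs from the value at the null mode by $\kappa\,O(\kappa^{-2})$. Consequently
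\[
s=\mp\sigma^{-3}\int_0^\infty zI\dd z .
\]
By \eqref{EL} we have $I=\big(a(a'+c)+2cc'\big)'$, and an integration by parts gives
\[
\int_0^\infty zI\dd z=\tfrac12a(0)^2+c(0)^2-\int_0^\infty ac\dd z .
\]
Here $\int_0^\infty ac\dd z=\frac{1+\sigma^2}{1+\sigma}-\frac{1+\sigma}2=\frac12\sigma^5=\frac12a(0)^2$. Hence $\int_0^\infty zI\dd z=\sigma^4$ and $s=\mp\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ex}]
\emph{Step 1: the branch.} For $R>2$ let $\Sigma$ be the torus parametrized by
\[
\Gamma_R(\phi_1,\phi_2)=\big((R+\cos\phi_2)\cos\phi_1,\ (R+\cos\phi_2)\sin\phi_1,\ \sin\phi_2\big).
\]
For $0\le\lambda\le\frac12$ we prescribe on $\Sigma$ the analytic Cauchy data
\[
y_\lambda\big(\Gamma_R(\phi_1,\phi_2)\big)=\Gamma_{(1-\lambda)R}(\phi_1-\lambda\sin\phi_1,\phi_2),\qquad\partial_\nu y_\lambda=\mathbf n,
\]
where $\mathbf n$ is the unit normal of the image torus on the side corresponding to $\nu$. The system $\Div W_F(\nabla y)=0$ is analytic and elliptic. By the Cauchy--Kovalevskaya theorem it has a unique analytic solution with these data near $\Sigma$, jointly analytic in $(\lambda,x)$, and $y_0=\mathrm{id}$.

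Let $\Omega_h$ be the layer of thickness $h$ on one side of $\Sigma$. On its other face $\Sigma_0$ we prescribe the values of $y_\lambda$. Fix $h_0$ so small that, for $h\le h_0$ and all $\lambda$, the map $y_\lambda$ is an orientation preserving embedding of $\overline{\Omega_h}$ and $Q_\lambda$ is coercive on $H^1_0(\Omega_h)$. The latter is possible by the inequalities of G\aa rding and Poincar\'e. As $\Sigma$ is traction free, $y_\lambda$ is a branch of equilibria.

\emph{Step 2: the threshold.} The principal stretches of $\Sigma$ are $1$ along the meridians and
\[
\ell=(1-\lambda\cos\phi_1)\Big(1-\frac{\lambda R}{R+\cos\phi_2}\Big)
\]
along the parallels. For a covector making the angle $\vartheta$ with the parallel, $\tau^{-1}=\ell^{-2}\cos^2\vartheta+\sin^2\vartheta$. Thus for $\lambda>0$ the minimum of $\tau$ on $S^*\Sigma$ is nondegenerate and is attained only at $(\phi_1,\phi_2)=(0,\pi)$, $\vartheta\in\{0,\pi\}$. Its square root is
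\[
(1-\lambda)\Big(1-\frac{\lambda R}{R-1}\Big).
\]
This function has a negative derivative on $[0,\frac12]$, and it decreases from $1$ to a value below $\frac14<\sigma^{3/2}$. Let $\lc$ be the point where it equals $\sigma^{3/2}$. By Lemma~\ref{lem-imp}, $Z_\lambda>0$ for $\lambda<\lc$, and $\lc$ is a nondegenerate threshold.

\emph{Step 3: the sign of $\fm$.} This number does not depend on $h$. We use the coordinates $x_1=(R-1)\phi_1$, $x_2=\phi_2-\pi$. They satisfy \eqref{normal}, since $\zeta_\lc$ is even in each of $x_1,x_2,\theta$.

Let $R\to\infty$, so that $(1-\lc)^2\to\sigma^{3/2}$. Up to rigid motions, the parametrization of $\Sigma$ and the Cauchy data of $y_\lc$ converge, locally with all derivatives, to those of the compressed cylinder in Lemma~\ref{lem-cyl}. The differential equation expresses all derivatives of $y_\lc$ on $\Sigma$ through the Cauchy data, so these converge as well. By the locality recalled in Section~\ref{ssec-dn}, $s\to\sigma$ for the outer layer and $s\to-\sigma$ for the inner one.

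The limit of $\zeta_\lc$ does not depend on $x$, hence $\omega_0=\sqrt{\det q}\to0$. We may therefore fix $R$ so large that $\fm>0$ for the outer layer and $\fm<0$ for the inner one.

\emph{Step 4: the inner layer.} Take $h=h_0$. On $[0,\lc)$ the forms $Q_\lambda$ are Fredholm and analytic in $\lambda$, and $Q_0[u]=\frac12\int|\nabla u+\nabla u^T|^2$ is coercive on $V$ by Korn's inequality. By the analytic Fredholm theorem the singular values are discrete in $[0,\lc)$. Theorem~\ref{thm-neg} now gives (ii).

\emph{Step 5: the outer layer.} On $\Omega_{h_0}$ inequality \eqref{melin} holds uniformly for $0\le\lambda\le\lc$, since away from $\lc$ it follows from G\aa rding's inequality. Hence
\begin{equation}\label{layer}
Q_\lambda[v+K_\lambda f]\ge c\big(\|v\|^2_{H^1}+\|f\|^2\big)-C\|f\|^2_{-1/2},\qquad0\le\lambda\le\lc .
\end{equation}
We claim that for small $h$ all these forms are positive on the space $V$ belonging to $\Omega_h$. Otherwise there are $h_j\to0$, $\lambda_j\to\lambda$ in $[0,\lc]$, and nonzero $u_j\in H^1(\Omega_{h_0})$ vanishing outside $\Omega_{h_j}$, with $Q_{\lambda_j}[u_j]\le0$. Write $u_j=v_j+K_{\lambda_j}f_j$ on $\Omega_{h_0}$, normalized by $\|v_j\|^2_{H^1}+\|f_j\|^2=1$.

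Along a subsequence $v_j\rightharpoonup v$ in $H^1_0$ and $f_j\to f$ in $H^{-1/2}$, and $f\ne0$ by \eqref{layer}. Then $u_j\to v+K_\lambda f$ in $L^2$, and this limit vanishes because the supports shrink. It follows that $L_\lambda v=0$, so $v=0$ and $K_\lambda f=0$. This contradicts the injectivity of $K_\lambda$ and proves the claim.

Let $\Omega^{\rm ex}=\Omega_h$ for such an $h$. Theorem~\ref{thm-pos} excludes singular values and bifurcation points near $\lc$. For $\lambda<\lc$ the form $Q_\lambda$ is positive and satisfies G\aa rding's inequality, so it is coercive, locally uniformly in $\lambda$. Taking $\phi=u$ in \eqref{weak} gives $c\|u\|^2_{H^1}\le C\|u\|_{C^1}\|u\|^2_{H^1}$, which excludes bifurcation there too. This proves (i).
\end{proof}

\subsection{Isolated thresholds}\label{ssec-iso}

\begin{proof}[Proof of Theorem~\ref{thm-iso}]
For $\lambda$ slightly above $\lc$, the number of negative eigenvalues of $Z_\lambda(x,\xi)$ is locally constant in $(\lambda,x,\xi)$. Letting $\lambda\downarrow\lc$ and using the condition on $\partial_\lambda Z_\lambda$, we see that it equals $\dim\ker Z_\lc(x,\xi)$. This dimension is therefore locally constant on $S^*\Sigma$, and $0$ is an isolated point of the essential spectrum of $\mathcal B_\lc$.

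Choose $\varepsilon>0$ such that $[-\varepsilon,\varepsilon]$ contains no other point of this essential spectrum and $\pm\varepsilon$ belong to the resolvent set of $\mathcal B_\lambda$ for $\lambda$ near $\lc$. The essential spectrum of $\mathcal B_\lambda$ in $(-\varepsilon,\varepsilon)$ is strictly positive for $\lambda<\lc$ and strictly negative for $\lambda>\lc$. Let $k(\lambda)$ be the number of eigenvalues of $\mathcal B_\lambda$ in $(-\varepsilon,0)$ if $\lambda<\lc$, and in $(0,\varepsilon)$ if $\lambda>\lc$. It is finite, and constant near every nonsingular $\lambda\ne\lc$. Its increment between two nonsingular values on the same side of $\lc$ is, up to sign, the spectral flow.

Assume that $\dim\ker Q_\lc<\infty$. Then $\mathcal B_\lc$ has infinitely many isolated eigenvalues in $(-\varepsilon,0)$ or in $(0,\varepsilon)$. Any finite number of them persists for $\lambda$ near $\lc$, so $k(\lambda)\to\infty$ as $\lambda$ tends to $\lc$ from the corresponding side. Hence singular values accumulate at $\lc$.

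If they fill no interval, then arbitrarily close to $\lc$ on that side there are nonsingular $\lambda'<\lambda''$ with $k(\lambda')\ne k(\lambda'')$. Repeated subdivision of $[\lambda',\lambda'']$ at nonsingular points yields a point to which Lemma~\ref{lem-bif} applies.
\end{proof}

\end{document}
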